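\documentclass[runningheads]{llncs}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,bm}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\norm}[1]{\|#1\|}
\DeclareMathOperator{\td}{td}
\newcommand{\vea}{\mathbf{a}}
\newcommand{\veb}{\mathbf{b}}
\newcommand{\vece}{\mathbf{e}}
\newcommand{\veg}{\mathbf{g}}
\newcommand{\veh}{\mathbf{h}}
\newcommand{\vel}{\mathbf{l}}
\newcommand{\veu}{\mathbf{u}}
\newcommand{\vex}{\mathbf{x}}
\newcommand{\vey}{\mathbf{y}}
\newcommand{\vez}{\mathbf{z}}
\newcommand{\vezero}{\mathbf{0}}
\newcommand{\velambda}{\bm{\lambda}}
\newcommand{\vemu}{\bm{\mu}}

\title{A Short Proof of the (Near)-Optimal Time Bounds for Sparse Separable Convex Integer Programs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{A Short Proof for Sparse Separable Convex IPs}
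\institute{}

\begin{document}
\maketitle

\begin{abstract}
We consider minimizing a separable convex function, given by a comparison oracle, over the vectors $\vex\in\Z^n$ with $A\vex=\veb$ and $\vel\le\vex\le\veu$, where $A$ has bounded entries. Hunkenschröder, Koutecký, Levin, and Vu proved that this takes time $\Oh(n\log U)$ if $A$ has bounded primal treedepth and time $\Oh(n\log n\log U)$ if $A$ has bounded dual treedepth, where $U=\max(\norm{\veu-\vel}_\infty,\norm{\veb}_\infty)$.

We give a short, self-contained proof of both theorems, which also removes the dependence on $\veb$. One lemma replaces all the proximity and sensitivity results of the original proof: when the search lattice is refined, the change of the optimum is described by a single Graver element of a matrix with one extra column. The only data structure is a binary tree over the columns.

\keywords{integer programming, separable convex objective, Graver basis, treedepth, scaling, proximity}
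\end{abstract}

\section{Introduction}

This paper concerns the problem
\begin{equation}
  \min\{f(\vex)\mid A\vex=\veb,\ \vel\le\vex\le\veu,\ \vex\in\Z^n\}, \tag{IP}\label{IP}
\end{equation}
where $A\in\Z^{m\times n}$, $\veb\in\Z^m$, $\vel,\veu\in\Z^n$, and $f(\vex)=\sum_i f_i(x_i)$ for convex functions $f_i\colon\R\to\R$. The objective is accessible only through an oracle that compares its values at two points. Solving~\eqref{IP} means returning an optimum or reporting infeasibility.

The problem is $\mathsf{NP}$-hard, but it is fixed-parameter tractable in the largest absolute entry $\norm{A}_\infty$ together with either the primal treedepth $\td_P(A)$ or the dual treedepth $\td_D(A)$~\cite{MOR}. The first case covers $2$-stage and multi-stage stochastic matrices, and the second covers $n$-fold and tree-fold matrices. Hunkenschröder, Koutecký, Levin, and Vu~\cite{HKLV} observed that $\Omega(n\log\norm{\veu-\vel}_\infty)$ comparisons are needed even without equations. They reached this bound in the primal case and came within a factor $\log n$ of it in the dual case, apart from a dependence on $\veb$.

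\subsection{Our Contribution}

We give a simpler proof of the two main theorems of~\cite{HKLV}, in the following form.

\begin{theorem}\label{thm:primal}
For some computable function $g$, problem~\eqref{IP} can be solved in time $g(\td_P(A),\norm{A}_\infty)\,n\log\norm{\veu-\vel}_\infty$.
\end{theorem}

\begin{theorem}\label{thm:dual}
For some computable function $g$, problem~\eqref{IP} can be solved in time $g(\td_D(A),\norm{A}_\infty)\,n\log n\log\norm{\veu-\vel}_\infty$.
\end{theorem}

No feasible solution needs to be supplied. The statements in~\cite{HKLV} have $\max(\norm{\veu-\vel}_\infty,\norm{\veb}_\infty)$ inside the last logarithm, so they follow from ours. There, $\veb$ is removed for $2$-stage and $n$-fold matrices by calling the feasibility algorithms of~\cite{CKLPP}. As in~\cite{HKLV}, we do not try to optimize $g$.

\paragraph{Techniques.}
We keep the plan of~\cite{HKLV}: halve the step size repeatedly, and in the dual case halve it for one variable at a time while maintaining a dynamic program. The simplification comes from two observations.

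First, suppose that $\vex$ cannot be improved by a step with even coordinates, and let $\vex+\veh$ be a nearest optimum. Split off the parities, writing $\veh=2\vey+\vece$. Then $(\vey,1)$ is a Graver element of $(2A\mid A\vece)$. If $A$ has small entries and small primal treedepth, so does this matrix, and hence $\veh$ is small. The same argument applies when only one variable is refined, and then the extra column leaves the dual graph unchanged. This is Lemma~\ref{lem:prox}. In the primal case it replaces the proximity theorem of Klein and Reuter~\cite{KR} and the passage through the continuous relaxation. In the dual case it replaces the two sensitivity theorems of~\cite{HKLV}, the auxiliary program with $3n$ variables, and the analysis of that program's Graver basis and treedepth.

Second, in depth-first order every interval of columns shares at most $2\td_D(A)$ rows with the other columns. One balanced binary tree over the columns therefore suffices. We need neither topological height nor the recursively nested convolution trees of~\cite{HKLV}.

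Beyond this we use only the standard bounds on Graver norms, which~\cite{HKLV} uses as well. Appendix~\ref{app:graver} proves them from scratch.

\subsection{Related Work}

Scaling for separable convex programs goes back to Hochbaum and Shanthikumar~\cite{HS}, and the exchange step in Lemma~\ref{lem:prox} is the usual one from proximity proofs~\cite{HS,HKW}. Appending a column to turn a solution into a kernel vector is a familiar homogenization. Kuhlmann and Xu~\cite[Section~2]{KX} use it in the same way to derive proximity from Hilbert bases for programs with one or two rows. Our point is that the column $A\vece$ coming from a parity vector keeps both parameters small. The earlier proximity bounds for primal treedepth~\cite{CEPVW,KR} were instead obtained by strengthening the structural lemma of Klein~\cite{Klein}.

Refining one variable at a time is the idea of~\cite{HKLV}, and our tree is a flattened version of their convolution tree (see also~\cite{ATIP}). Sparse updates were used for $n$-fold programs by Jansen, Lassota, and Rohwedder~\cite{JLR}. The recursion in Section~\ref{sec:primal} is the standard one~\cite{MOR}, and the slack program in Section~\ref{sec:scaling} is folklore. The algorithms of~\cite{HKLV} serve as subroutines in recent work on large coefficients~\cite{Ligthart} and on $4$-block programs~\cite{JOW,KLL}.

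\section{Preliminaries}\label{sec:prel}

We write $[n]=\{1,\dots,n\}$ and $\Delta=\max(1,\norm{A}_\infty)$, and $\log t$ means $\log_2\max(2,t)$. Arithmetic operations and oracle calls take unit time. We assume that $\vel\le\veu$ and that $A$ is given by its nonzero entries. We also assume that $A$ has no zero or repeated rows, since otherwise the input length is not bounded in terms of $n$ and the parameters.

Given a current point $\vex$, the \emph{cost} of a step $\veh$ is $f(\vex+\veh)-f(\vex)$. By separability, the cost depends on $\vex$ only through the coordinates in the support of $\veh$, and it is additive over steps with disjoint supports. We never evaluate costs. To compare two steps, we apply them to two scratch copies of $\vex$, call the oracle, and undo the changes. This takes time proportional to the sizes of their supports.

\paragraph{Graphs of $A$ and treedepth.}
The \emph{primal graph} $G_P(A)$ has the columns as vertices, two being adjacent if some row is nonzero in both. The \emph{dual graph} is $G_D(A)=G_P(A^{\mathsf T})$. A \emph{decomposition} of a graph is a rooted forest on its vertices in which every edge of the graph joins a vertex to one of its ancestors. Its \emph{height} is the largest number of vertices on a root-leaf path. The least possible heights for $G_P(A)$ and $G_D(A)$ are $\td_P(A)$ and $\td_D(A)$. As in~\cite{HKLV}, we take an optimal decomposition as given; for fixed treedepth, one can be found in linear time~\cite{RRSS}.

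Every clique lies on one root-leaf path, which has the following consequences.
\begin{itemize}
\item If $\td_P(A)\le d$, each row has at most $d$ nonzero entries. A row is determined by the deepest column in its support and its entries on the path from that column to the root, so $m\le(2\Delta+1)^d n$. Hanging the new column of each row below its deepest column shows that $\td_P(A\mid I)\le d+1$.
\item If $\td_D(A)\le d$, each column has at most $d$ nonzero entries, so $m\le dn$. The matrices $(A\mid I)$ and $A$ have the same dual graph.
\end{itemize}

\paragraph{Graver bases.}
Write $\veg\sqsubseteq\veh$, and call $\veg$ \emph{conformal} to $\veh$, if every $g_i$ lies between $0$ and $h_i$. In that case
\begin{equation}\label{eq:exchange}
  f(\vex+\veg)+f(\vex+\veh-\veg)\le f(\vex)+f(\vex+\veh).
\end{equation}
Indeed, write $g_i=\alpha h_i$ with $0\le\alpha\le1$, add the convexity inequalities for $f_i$ at $x_i+\alpha h_i$ and $x_i+(1-\alpha)h_i$, and sum over $i$.

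The \emph{Graver basis} $\G(B)$ of an integer matrix $B$ consists of the $\sqsubseteq$-minimal nonzero integer vectors in its kernel. By induction on the $\ell_1$-norm, every integer kernel vector $\veh$ has a \emph{conformal decomposition}: it is a sum of elements of $\G(B)$, possibly repeated, each conformal to $\veh$. Every subsum is then conformal to $\veh$ as well. The following bounds are well known~\cite{EHK,Klein,KPW,MOR}, and are proved in Appendix~\ref{app:graver}.

\begin{proposition}\label{prop:graver}
There are computable functions $\Gamma_D$ and $\Gamma_P$ such that, for every integer matrix $B$ with $\norm{B}_\infty\le\Delta$ and every $\veg\in\G(B)$,
\begin{enumerate}
\item[(a)] $\norm{\veg}_1\le\Gamma_D(d,\Delta)$ if $\td_D(B)\le d$, and
\item[(b)] $\norm{\veg}_\infty\le\Gamma_P(d,\Delta)$ if $\td_P(B)\le d$.
\end{enumerate}
\end{proposition}

\section{Scaling Algorithm \& Proximity Bounds}\label{sec:scaling}

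For $J\subseteq[n]$, let
\[
  \Lambda_J=\{\veh\in\Z^n\mid h_i\text{ is even for all }i\notin J\}.
\]
A feasible solution $\vex$ is \emph{$J$-optimal} if no feasible point of $\vex+\Lambda_J$ has a smaller objective value. Thus $[n]$-optimal means optimal. A \emph{refinement} is the task of finding an optimum when an $\emptyset$-optimal solution is given.

\begin{theorem}\label{thm:scaling}
Problem~\eqref{IP} reduces to $\Oh(\log\norm{\veu-\vel}_\infty)$ refinements of instances with constraint matrix $A$ or $(A\mid I)$, with linear additional time for each.
\end{theorem}

Before proving this, we describe how far a refinement has to move.

\subsection{A Scaling Proximity Bound}

\begin{lemma}\label{lem:prox}
Let $J\subseteq K\subseteq[n]$ and let $\vex$ be $J$-optimal. Let $D$ be the diagonal matrix with $D_{ii}=1$ for $i\in J$ and $D_{ii}=2$ otherwise. Then there is a $K$-optimal solution $\vex+\veh$ with $\veh\in\Lambda_K$ and $\veh=D\vey+\vece$, where $\vece\in\{-1,0,1\}^n$ vanishes outside $K\setminus J$ and
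\[
  (\vey,1)\in\G(AD\mid A\vece).
\]
\end{lemma}

\begin{proof}
Among the feasible points $\vex+\veh$ with $\veh\in\Lambda_K$, choose one that minimizes $f$ and, subject to this, $\norm{\veh}_1$. It is $K$-optimal. Obtain $\vey$ by rounding $D^{-1}\veh$ towards zero, and put $\vece=\veh-D\vey$. Then $D\vey\sqsubseteq\veh$, and $\vece$ is as stated. Since $A\veh=\vezero$, the vector $(\vey,1)$ is in the kernel of $(AD\mid A\vece)$.

Suppose that it is not a Graver element. Its conformal decomposition then has at least two terms, and only one of them has a nonzero last coordinate. Let $(\vey',0)$ be another, and put $\veg=D\vey'$. Then
\[
  \veg\ne\vezero,\qquad \veg\in\Lambda_J,\qquad A\veg=\vezero,\qquad \veg\sqsubseteq\veh .
\]
The points $\vex+\veg$ and $\vex+\veh-\veg$ lie coordinatewise between $\vex$ and $\vex+\veh$, so both are feasible. As $\vex$ is $J$-optimal, $f(\vex+\veg)\ge f(\vex)$, and~\eqref{eq:exchange} gives $f(\vex+\veh-\veg)\le f(\vex+\veh)$. But $\veh-\veg\in\Lambda_K$ and $\norm{\veh-\veg}_1<\norm{\veh}_1$, contrary to the choice of $\veh$.
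\qed
\end{proof}

\subsection{Scaling Algorithm for~\eqref{IP}}

\begin{proof}[of Theorem~\ref{thm:scaling}]
Call a feasible $\vex$ \emph{optimal at scale $s$} if no feasible point of $\vex+s\Z^n$ is better. If $\vex$ is optimal at scale $2s$, then $\vezero$ is $\emptyset$-optimal for the separable convex instance
\[
  \min\bigl\{f(\vex+s\vey)\bigm| A\vey=\vezero,\ \lceil(\vel-\vex)/s\rceil\le\vey\le\lfloor(\veu-\vex)/s\rfloor,\ \vey\in\Z^n\bigr\}.
\]
One refinement gives $\vey$ such that $\vex+s\vey$ is optimal at scale $s$. Hence $\beta$ refinements turn a solution that is optimal at scale $2^\beta$ into an optimum.

Let $\beta\ge0$ be the least integer with $2^\beta>\norm{\veu-\vel}_\infty$. Every feasible $\vex$ is optimal at scale $2^\beta$, because no other point of $\vex+2^\beta\Z^n$ respects the bounds. So it remains to find a feasible solution. For this, apply the same procedure to
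\[
  \min\{\norm{\vez}_1\mid A\vex+\vez=\veb,\ \vel\le\vex\le\veu,\ (\vex,\vez)\in\Z^{n+m}\},
\]
adding the redundant bounds $|z_r|\le\norm{\veb-A\vel}_\infty+n\Delta\norm{\veu-\vel}_\infty$ and comparing costs directly. The feasible point $(\vel,\veb-A\vel)$ is optimal at scale $2^\beta$ for the \emph{same} $\beta$: at this scale $\vex$ cannot move, and $\vex$ determines $\vez$. After $\beta$ refinements we have an optimum $(\vex,\vez)$. If $\vez=\vezero$, then $\vex$ is feasible for~\eqref{IP}; otherwise~\eqref{IP} is infeasible.
\qed
\end{proof}

By Section~\ref{sec:prel}, passing from $A$ to $(A\mid I)$ raises the relevant treedepth by at most one and multiplies the number of columns by at most a function of the parameters. For fixed parameters, it therefore suffices to perform one refinement in time $\Oh(n)$ in the primal case and $\Oh(n\log n)$ in the dual case.

\section{Primal Algorithm}\label{sec:primal}

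\begin{corollary}\label{cor:primal}
If $\td_P(A)\le d$ and $\vex$ is $\emptyset$-optimal, then there is an optimum $\vex+\veh$ with $\norm{\veh}_\infty\le2\Gamma_P(d+1,2d\Delta)+1$.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem:prox} with $J=\emptyset$ and $K=[n]$. Each row of $A$ has at most $d$ nonzero entries, so the entries of $(2A\mid A\vece)$ are at most $2d\Delta$ in absolute value. Making the last column a new root shows that this matrix has primal treedepth at most $d+1$. Proposition~\ref{prop:graver}(b) now bounds $\vey$, and $\veh=2\vey+\vece$.
\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:primal}]
Let $d=\td_P(A)$ and let $\rho$ be the bound in Corollary~\ref{cor:primal}. To refine $\vex$, we find a cheapest integer step $\veh$ with $A\veh=\vezero$, $\vel\le\vex+\veh\le\veu$, and $\norm{\veh}_\infty\le\rho$.

Take a decomposition of $G_P(A)$ of height $d$, and let $F_v$ consist of $v$ and its descendants. Assign each row to the deepest column in its support. The row then involves only that column and its ancestors. Given the values of $\veh$ on the proper ancestors of $v$, the following recursion finds cheapest values on $F_v$ that satisfy the bounds and the rows assigned to $F_v$, or reports that there are none.
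\begin{quote}
Try each $h_v\in\{-\rho,\dots,\rho\}$. Reject it if it violates the bounds on $x_v+h_v$ or a row assigned to $v$. Otherwise recurse on all children of $v$ and, if all calls succeed, concatenate their answers with $h_v$. Return the cheapest result.
\end{quote}
This is correct because costs are additive and no row meets the subtrees of two different children. Running it at every root gives $\veh$.

In total, at most $(2\rho+1)^d$ trials take place at $v$. Apart from recursive calls, each takes time $\Oh(|F_v|+dm_v)$, where $m_v$ is the number of rows assigned to $v$. Since $\sum_v|F_v|\le dn$, a refinement takes time $\Oh((2\rho+1)^d\,d\,(n+m))$. Now apply Theorem~\ref{thm:scaling} and $m\le(2\Delta+1)^dn$.
\qed
\end{proof}

\section{Sensitivity and the Dual Algorithm}\label{sec:dual}

In the dual case we lift the parity restrictions one at a time. Each time, a sparse step restores optimality.

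\begin{corollary}\label{cor:dual}
If $\td_D(A)\le d$ and $\vex$ is $[j-1]$-optimal, where $j\in[n]$, then there is a $[j]$-optimal solution $\vex+\veh$ with $\veh\in\Lambda_{[j]}$ and $\norm{\veh}_1\le2\Gamma_D(d,2\Delta)$.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem:prox} with $J=[j-1]$ and $K=[j]$. Now $A\vece$ is zero or, up to sign, the $j$-th column of $A$. Hence $(AD\mid A\vece)$ has the same dual graph as $A$, and its entries are at most $2\Delta$ in absolute value. By Proposition~\ref{prop:graver}(a), $\norm{\veh}_1\le2\norm{\vey}_1+1\le2\Gamma_D(d,2\Delta)$.
\qed
\end{proof}

To find these steps quickly, we maintain a solution of
\begin{equation}\label{eq:step}
  \min\{f(\vex+\veh)\mid A\veh=\vezero,\ \vel\le\vex+\veh\le\veu,\ \veh\in\Lambda_J,\ \norm{\veh}_1\le\rho\}.
\end{equation}
Here $\vex$ is any integer point with $\vel\le\vex\le\veu$. An \emph{update} changes one coordinate of $\vex$ within its bounds or adds one index to $J$.

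\begin{lemma}\label{lem:tree}
Let $\td_D(A)\le d$. An optimal solution of~\eqref{eq:step}, stored as the list of its nonzero entries, can be maintained with initialization time $Cn$ and update time $C\log n$, where $C$ is a computable function of $d$, $\Delta$, and $\rho$.
\end{lemma}

We first deduce the theorem.

\begin{proof}[of Theorem~\ref{thm:dual}]
Let $d=\td_D(A)$ and $\rho=2\Gamma_D(d,2\Delta)$. To refine $\vex$, initialize the structure of Lemma~\ref{lem:tree} with $J=\emptyset$. For $j=1,\dots,n$, add $j$ to $J$, read off the solution $\veh$ of~\eqref{eq:step}, and replace $\vex$ by $\vex+\veh$. By Corollary~\ref{cor:dual} and induction, $\vex$ is $[j]$-optimal after round $j$, so it is optimal at the end. Each round makes at most $\rho+1$ updates. A refinement thus takes time $\Oh(C\rho\,n\log n)$, and Theorem~\ref{thm:scaling} completes the proof.
\qed
\end{proof}

Say that a row \emph{crosses} a set $X$ of columns if it has nonzero entries both inside and outside $X$. The next lemma is the usual depth-first argument that bounds pathwidth by treedepth.

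\begin{lemma}\label{lem:order}
If $\td_D(A)\le d$, the columns can be ordered in linear time so that at most $2d$ rows cross any interval of columns.
\end{lemma}

\begin{proof}
Number the rows in depth-first preorder of a decomposition of $G_D(A)$ of height at most $d$. Attach each nonzero column to the deepest row in its support. Bucket sort the columns by that row, putting zero columns last. The columns attached to a row $r$ or to its descendants form an interval $X_r$ that contains the support of $r$, and each column lies in at most $d$ of these intervals. If $r$ crosses an interval $X$, then $X_r$ meets both $X$ and its complement, so it contains the first or the last column of $X$.
\qed
\end{proof}

\begin{proof}[of Lemma~\ref{lem:tree}]
Order the columns as in Lemma~\ref{lem:order}. Halving $[n]$ repeatedly gives a binary tree of intervals with $2n-1$ nodes and depth $\Oh(\log n)$. A \emph{candidate} for a node $X$ is a vector $\veh$ supported on $X$ such that
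\begin{enumerate}
\item[(i)] $\veh\in\Lambda_J$ and $\vel\le\vex+\veh\le\veu$, and
\item[(ii)] $\norm{\veh}_1\le\rho$, and $(A\veh)_r=0$ for every row $r$ whose support lies in $X$.
\end{enumerate}
Its \emph{type} is the pair $(A\veh,\norm{\veh}_1)$. The vector $A\veh$ can be nonzero only in rows crossing $X$, so at most $(\rho+1)(2\rho\Delta+1)^{2d}$ types occur. The \emph{table} of $X$ stores one cheapest candidate of each type that occurs. The candidates for the root are exactly the feasible solutions of~\eqref{eq:step}, so a cheapest entry of its table is optimal.

At a leaf, we fill the table by trying $2\rho+1$ values. At a node $X$ with children $X'$ and $X''$, we form all sums of an entry of $X'$ and an entry of $X''$, discard those violating~(ii), and keep a cheapest sum of each type. Every sum satisfies~(i), which is a coordinatewise condition, so the sums we keep are candidates.

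To see that they are cheapest, let $\veh$ be any candidate for $X$. Its restriction to $X'$ is a candidate for $X'$, because a row supported in $X'$ takes the same value on $\veh$ and on the restriction. The same holds for $X''$. Replace both restrictions by the table entries of the same types. Types and costs add over disjoint supports, so the new sum has the type of $\veh$ and costs no more. It satisfies~(ii), which depends only on the type. Hence it is among the sums considered.

Each stored vector has at most $\rho$ nonzero entries, and each column of $A$ has at most $d$. Whether a row is supported in $X$ can be read off from its first and last nonzero positions, which we precompute. Thus one table is filled in time depending only on $d$, $\Delta$, and $\rho$, and initialization fills $2n-1$ tables. Finally, the candidates for $X$ and their costs depend on $\vex$ and $J$ only through the coordinates in $X$. An update therefore requires refilling only the tables on one path from a leaf to the root.
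\qed
\end{proof}

\subsection*{Open Problems}

The question from~\cite{HKLV} of whether the factor $\log n$ in Theorem~\ref{thm:dual} is necessary is not settled here. By Theorem~\ref{thm:scaling}, removing it would only require a linear-time algorithm for a single refinement.

\appendix
\section{Bounds on Graver Elements}\label{app:graver}

We prove Proposition~\ref{prop:graver}. Part~(a) is the known row-by-row induction, as in~\cite{KPW}. Part~(b) follows the scheme of Klein~\cite{Klein}, with a cruder counting argument in place of his lemma on multisets. Much better bounds for~(b) are given in~\cite{KR} and can be substituted in Corollary~\ref{cor:primal}.

\begin{proof}[of Proposition~\ref{prop:graver}(a)]
We use induction on $d$. A matrix without rows has the signed unit vectors as its Graver basis, so set $\Gamma_D(0,\Delta)=1$. Let $d\ge1$ and $\gamma=\Gamma_D(d-1,\Delta)$. The matrix $B$ is block diagonal with one block for each tree of its decomposition, and minimality confines $\veg$ to one block. So we may assume that there is a single tree, whose root is a row $\vea$.

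Decompose $\veg=\veg_1+\dots+\veg_t$ conformally with respect to $B$ without the row $\vea$. Then $\norm{\veg_i}_1\le\gamma$, so the integers $\vea\veg_i$ lie in $[-\Delta\gamma,\Delta\gamma]$, and they sum to zero. Order them so that each nonzero partial sum is followed by a term of the opposite sign. All partial sums then lie in the same range. If $t>2\Delta\gamma+1$, two of the $t$ nonempty partial sums coincide. The corresponding vectors $\veg_i$ between them form a nonempty proper subsum in the kernel of $B$, contradicting the minimality of $\veg$. Hence $\Gamma_D(d,\Delta)=(2\Delta\gamma+1)\gamma$ works.
\qed
\end{proof}

\begin{proof}[of Proposition~\ref{prop:graver}(b)]
We show more generally that $\norm{\veg}_\infty\le P(k,d,\Delta)$, for a computable $P$, whenever deleting a set $S$ of at most $k$ columns from $B$ leaves primal treedepth at most $d$. The case $k=0$ is the claim. We use induction on $d$. If $d=0$, then $B$ has at most $k$ columns, hence at most $(2\Delta+1)^k$ distinct rows. Part~(a) applies after removing repeated rows, since the dual treedepth is at most the number of rows.

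Let $d\ge1$, and let $T_1,\dots,T_N$ be the vertex sets of the trees in a decomposition of the columns outside $S$ (take $N=1$ and $T_1=\emptyset$ if there are none). Every row is supported in some $S\cup T_i$. Let the \emph{block} $B_i$ consist of the columns $S\cup T_i$ and the rows supported in them. A vector is in the kernel of $B$ exactly when its restriction to each $S\cup T_i$ is in the kernel of $B_i$. Adding the root of $T_i$ to $S$ shows that the Graver elements of $B_i$ have $\ell_\infty$-norm at most $\gamma=P(k+1,d-1,\Delta)$.

Number the blocks so that $\norm{\veg}_\infty$ is attained in $S\cup T_1$. For each $i$, decompose the restriction of $\veg$ to $S\cup T_i$ conformally into Graver elements of $B_i$, which we call \emph{pieces}. The \emph{head} of a piece is its restriction to $S$. Heads lie in $V=\{-\gamma,\dots,\gamma\}^S$, and $|V|\le\nu:=(2\gamma+1)^k$. Let $\velambda_i\in\Z_{\ge0}^V$ count the pieces of block $i$ by head, and let $W$ be the matrix whose columns are the elements of $V$. For every $i$, the vector $W\velambda_i$ is the restriction of $\veg$ to $S$. For $p\le2^\nu$, the homogeneous system
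\begin{equation}\label{eq:heads}
  W\vemu_1=W\vemu_2=\dots=W\vemu_p
\end{equation}
has at most $k2^\nu$ rows. By~(a), its Graver elements have $\ell_1$-norm at most $M=\Gamma_D(k2^\nu,\gamma)$.

Call $v\in V$ \emph{rare} in block $i$ if $\lambda_i(v)<M$, and group the blocks by their sets of rare heads. There are $p\le2^\nu$ groups. Renumber the blocks other than the first so that blocks $1,\dots,p$ represent the groups. Decompose the solution $(\velambda_1,\dots,\velambda_p)$ of~\eqref{eq:heads} conformally into Graver elements. These summands are nonnegative, and there are two cases.

Suppose that some summand $(\vemu_1,\dots,\vemu_p)$ has $\mu_j(v)=0$ whenever $v$ is rare in block $j$. Its entries are at most $M$, so $\vemu_j\le\velambda_i$ for every block $i$ in the group of $j$. In each such block, select $\mu_j(v)$ pieces with head $v$, for every $v$, and add them up. By~\eqref{eq:heads}, the sums from all blocks agree on $S$, so they combine into a kernel vector $\veh\sqsubseteq\veg$ of $B$. At least one piece was selected, so $\veh\ne\vezero$. Minimality gives $\veg=\veh$, and thus $\norm{\veg}_\infty\le\gamma M$.

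Otherwise every summand is positive at some pair $(j,v)$ with $v$ rare in block $j$. The entries $\lambda_j(v)$ at these pairs total at most $2^\nu\nu M$, which therefore bounds the number of summands. Block $1$ then has at most $2^\nu\nu M^2$ pieces. In both cases, $P(k,d,\Delta)=\gamma\,2^\nu\nu M^2$ bounds $\norm{\veg}_\infty$.
\qed
\end{proof}

\end{document}
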